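\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\numberwithin{equation}{section}

\title{Exotic diffeomorphisms of complete intersections and families over $\RP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of You and Zhang that infinitely many simply connected complete intersection surfaces of general type in $\CP^4$ carry a symplectomorphism which is an exotic diffeomorphism. The symplectomorphism is the $42$nd power of the monodromy around a singular point $z_1^2+z_2^3+z_3^7=0$. If it were smoothly trivial, the $21$st power would define a family over $\RP^2$ violating a mod $2$ constraint of Baraglia and Konno. The argument uses neither spin numbers nor the Gauss--Manin connection. It also yields degenerations that, after base change, can be filled topologically but not smoothly.
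\end{abstract}

\section{Introduction}

Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM} gave a negative answer to a question of Donaldson about closed simply connected symplectic $4$-manifolds $(X,\omega)$. The question asks whether squared Dehn--Seidel twists along Lagrangian spheres generate
\[
I(X,\omega):=\ker\big(\pi_0\mathrm{Symp}(X,\omega)\to\mathrm{Aut}\,H^*(X;\Z)\big).
\]
All these squares lie in the subgroup
\[
K(X,\omega):=\ker\big(\pi_0\mathrm{Symp}(X,\omega)\to\pi_0\mathrm{Diff}(X)\big).
\]
So any symplectomorphism that is \emph{exotic}, meaning isotopic to the identity topologically but not smoothly, is a counterexample. Such maps were found on elliptic surfaces in \cite{KLMM}, and on complete intersections of general type by You and Zhang \cite[Theorem 1.1]{YZ}. We reprove the latter theorem in the following form.

\begin{thm}\label{thm:main}
Let $b\equiv5$ and $c\equiv0\pmod 8$ be positive integers. Let $X\subset\CP^4$ be a smooth complete intersection of bidegree $(b,c)$, with the restricted Fubini--Study form $\FS$. Then $X$ is a closed simply connected surface of general type, and $(X,\FS)$ has a symplectomorphism $\varphi$ that is an exotic diffeomorphism. The class of $\varphi$ lies in $I(X,\FS)-K(X,\FS)$ and is not in the subgroup generated by squared Dehn--Seidel twists. These surfaces have infinitely many homeomorphism types.
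\end{thm}

The bidegrees $(5+32r,96m)$ of \cite{YZ} are all included. As in \cite{KLMM,YZ}, the map is explicit: $\varphi=\psi^{42}$, where $\psi$ is the monodromy of a degeneration with one singular point $z_1^2+z_2^3+z_3^7=0$. Baraglia and Konno \cite{BK24} had earlier found exotic diffeomorphisms of complete intersections, as commutators supplied by a realization theorem for lattice automorphisms.

The proof in \cite{YZ} factors $\varphi$ into Dehn--Seidel twists and applies the constraint on Lefschetz fibrations from \cite{KLMM}. This requires the spin number of the factorization, which is computed with the Gauss--Manin connection and an extension theorem for holomorphic forms. We bypass these steps, and we do not reprove the spin number formula. Instead we look at the homological action of the square root $\psi^{21}$ and use the following criterion.

\begin{thm}\label{thm:square}
Let $X$ be a closed oriented simply connected smooth $4$-manifold with $32\mid\sigma(X)$ and $b^+(X)\equiv3\pmod4$. Let $\s$ be a spin$^c$ structure with $8\mid c_1(\s)$ and $\SW(X,\s)$ odd. Let $f$ be an orientation-preserving diffeomorphism of $X$ such that
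\begin{itemize}
\item $f^*$ is an involution of $H^2(X;\Z)$ fixing $c_1(\s)$,
\item a maximal positive subspace of the $(-1)$-eigenspace of $f^*$ has dimension $k\equiv2\pmod4$.
\end{itemize}
Then $f^2$ is exotic.
\end{thm}

The ideas behind this criterion have the following sources. Testing the square of a diffeomorphism on a family over $\RP^2$ is due to Konno, Mallick and Taniguchi \cite{KMT}. Playing the constraint $c_1=w_2$ of \cite{BK22} against a parity property of the Dirac index is the method of \cite{BK24}, where the base is a torus. The closest work is Konno's recent paper \cite{Kon}. Working with $8\mid c_1(\s)$ and $32\mid\sigma(X)$, he derives exotic Dehn twists on elliptic surfaces from a constraint on the homological action of a square root. Theorem \ref{thm:square} is a constraint of that kind, and we do not claim its statement as new. Konno's method is to build a canonical framing of the Dirac index and compute the families Bauer--Furuta invariant in that framing. Our proof needs only the vanishing of one class in $H^2(\RP^2;\Z)$. It uses the identity $(1-L)^4=0$ found in \cite[Section 2]{Kon}, and a variant of a determinant computation of Baraglia \cite[Section 7]{Bar}.

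The same degenerations recover the result of \cite{YZ} on the smooth version of Friedman's filling-in problem \cite{Fri}. A smooth (topological) \emph{filling} of a bundle over a punctured disc is an extension to a smooth (topological) bundle over the whole disc.

\begin{thm}\label{thm:fill}
For each $(b,c)$ as in Theorem \ref{thm:main} there is a family $\mathcal X\to\Delta$ of complete intersections of bidegree $(b,c)$ over a disc such that
\begin{itemize}
\item $\mathcal X$ is smooth,
\item only the central fiber is singular, and it has exactly one singular point,
\item after the base change $t=s^{42}$, the family over the punctured disc has a topological filling and no smooth one.
\end{itemize}
\end{thm}

Section \ref{sec:pre} states the results that we quote. Section \ref{sec:rp2} proves Theorem \ref{thm:square}. Section \ref{sec:surf} constructs the degeneration and shows that $\psi^{42}$ is exotic. Sections \ref{sec:fill} and \ref{sec:symp} deduce Theorems \ref{thm:fill} and \ref{thm:main}.

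\section{Preliminary}\label{sec:pre}

We need the topology of a single Brieskorn--Pham singularity.

\begin{prop}[{\cite{Bri}, \cite[\S\S8--9]{Mil}}]\label{prop:milnor}
Let $M$ be the compact Milnor fiber of $z_1^2+z_2^3+z_3^7$, and let $T$ be the action of the monodromy on $H_2(M;\Z)\cong\Z^{12}$. Then $\partial M$ is an integral homology sphere, and $\sigma(M)=-8$, so that $b^+(M)=2$. The eigenvalues of $T$ are the twelve numbers $-\xi\eta$ with $\xi^3=\eta^7=1$ and $\xi,\eta\ne1$.
\end{prop}

These eigenvalues are distinct and each has $21$st power $-1$. Hence
\begin{equation}\label{eq:T}
T^{21}=-1.
\end{equation}

Next, let $E\to B$ be a smooth bundle whose fiber is a closed oriented $4$-manifold $X$, with oriented vertical tangent bundle $T^vE$. Write $H^+\to B$ for a maximal positive subbundle of the flat bundle with fiber $H^2(X;\R)$; it is unique up to isomorphism. A spin$^c$ structure $\s_E$ on $T^vE$ gives a family of Dirac operators, with complex index $\ind(\s_E)\in K(B)$ \cite{AS}. The following is our only input from gauge theory for families.

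\begin{thm}[{\cite[Corollary 1.3]{BK22}}]\label{thm:BK}
Suppose that $b_1(X)=0$, $b^+(X)\equiv3\pmod4$ and $\SW(X,\s)$ is odd. If $B$ is a compact smooth manifold and $\s_E$ restricts to $\s$ on a fiber, then
\[
c_1(\ind(\s_E))\equiv w_2(H^+)\pmod 2.
\]
\end{thm}

\begin{rmk}
The following explanation is not used below. In our application $B$ is a closed surface, $H^+$ is orientable, and the parametrized moduli space is a closed surface $\mathcal M$ mapping to $B$ with odd degree. Stably, $T\mathcal M=TB+\ind(\s_E)\otimes\mathcal L-H^+$ for a complex line bundle $\mathcal L\to\mathcal M$, and $\ind(\s_E)$ has even rank. The congruence then amounts to Wu's relation $w_2=w_1^2$ on $\mathcal M$ and on $B$.
\end{rmk}

We also use three standard facts about a closed simply connected $4$-manifold $X$.
\begin{enumerate}
\item[(a)] An orientation-preserving diffeomorphism acting trivially on $H_2(X;\Z)$ is topologically isotopic to the identity \cite{Qui,Per,GGHKP}.
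\item[(b)] If $X$ is symplectic and $b^+(X)>1$, its canonical spin$^c$ structure has Seiberg--Witten invariant $\pm1$ \cite{Tau}.
\item[(c)] If $X$ is symplectic, every squared Dehn--Seidel twist is smoothly isotopic to the identity \cite{Sei}.
\end{enumerate}

\section{Families over the real projective plane}\label{sec:rp2}

This section proves Theorem \ref{thm:square}. We first show that over $\RP^2$ the left side of the congruence in Theorem \ref{thm:BK} vanishes.

\begin{lem}\label{lem:index}
Let $E\to\RP^2$ be a smooth bundle with $T^vE$ oriented and with closed simply connected fiber $X$. Suppose that $32\mid\sigma(X)$. Let $\s$ be a spin$^c$ structure on $X$ such that $c_1(\s)$ is divisible by $8$ and fixed by the monodromy. Then $\s$ extends to a spin$^c$ structure $\s_E$ on $T^vE$ with $c_1(\ind(\s_E))=0$.
\end{lem}

\begin{proof}
The manifold $X$ is spin because $c_1(\s)$ is even. We treat the spin structure first and then twist it.

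\textbf{Extending the spin structure.} Fix a metric on $T^vE$. Let $\widetilde E\to S^2$ be the pullback of $E$, and let $\iota$ be the deck involution of $\widetilde E\to E$. The class $w_2(T^vE)$ vanishes on $X$, and $H^1(X;\Z/2)=0$. By the Serre spectral sequence, $w_2(T^vE)$ therefore comes from $H^2(\RP^2;\Z/2)$. This group maps to zero in $H^2(S^2;\Z/2)$, so $T^v\widetilde E$ is spin.

Since $\widetilde E$ is simply connected, its vertical spin structure is unique. Hence $\iota$ lifts to an automorphism $\hat\iota$ of it, with $\hat\iota^{\,2}=\pm1$. The spinor bundles $S^\pm\to\widetilde E$ are quaternionic. The lift $\hat\iota$ acts on them quaternion-linearly and commutes with the fiberwise Dirac operators $D_x$, $x\in S^2$. Choose $\zeta\in\{1,i\}$ with $(\zeta\hat\iota)^2=1$. The quotients of $S^\pm$ by the complex-linear involution $\zeta\hat\iota$ define a spin$^c$ structure $\s_0$ on $T^vE$, which restricts to the spin structure of $X$.

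\textbf{The index of $\s_0$.} By compactness, there is a finite-dimensional space $W$ of sections of $S^-$ over $\widetilde E$ whose restrictions span the cokernel of every $D_x$. Enlarge $W$ so that it is invariant under the quaternions and under $\hat\iota$. The kernels of the surjections
\[
\Gamma(S^+|_{\widetilde E_x})\oplus W\longrightarrow\Gamma(S^-|_{\widetilde E_x}),\qquad(\phi,w)\longmapsto D_x\phi+w|_{\widetilde E_x},
\]
form a quaternionic vector bundle $V\to S^2$ on which $\hat\iota$ acts. The class $\ind(\s_0)$ is the difference of the quotients of $V$ and $S^2\times W$ by $\zeta\hat\iota$. Its complex rank is $n=-\sigma(X)/8$, a multiple of $4$.

Give $V$ and $W$ invariant metrics. Because $\mathrm{Sp}(r)\subset\mathrm{SU}(2r)$, the complex determinant of a quaternionic bundle has a canonical trivialization, preserved by quaternion-linear isometries. Thus $\det V\otimes(\det W)^{-1}=S^2\times\C$, with $\hat\iota$ acting by $(x,z)\mapsto(-x,z)$. So $\zeta\hat\iota$ acts by
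\[
(x,z)\longmapsto(-x,\zeta^nz)=(-x,z).
\]
The quotient line bundle over $\RP^2$ is trivial, that is, $c_1(\ind(\s_0))=0$.

\textbf{Twisting.} Write $c_1(\s)=8u$. Since $H^2(X;\Z)$ is torsion free, $u$ is fixed by the monodromy. Since $H^1(X;\Z)=0$ and $H^3(\RP^2;\Z)=0$, the Serre spectral sequence gives a line bundle $L\to E$ with $c_1(L)|_X=u$. Put $\s_E=\s_0\otimes L^4$. Its restriction to $X$ has first Chern class $8u$, and hence equals $\s$.

The bundle $L^{\oplus4}$ has real rank $8>\dim E$, so it has a nowhere-zero section. The Koszul complex of this section is exact, which gives $(1-L)^4=0$ in $K(E)$. Equivalently,
\[
1+L^4=2\,(2L-3L^2+2L^3).
\]
The index of the twisted Dirac family is additive in the twisting bundle, so $\ind(\s_0)+\ind(\s_E)\in2K(\RP^2)$. As $H^2(\RP^2;\Z)=\Z/2$, it follows that $c_1(\ind(\s_E))=c_1(\ind(\s_0))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
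By (a), $f^2$ is topologically isotopic to the identity. Suppose it is also smoothly isotopic to the identity. Pull back the mapping torus of $f$ to the M\"obius band, using the retraction onto the core circle. Over the boundary we get the mapping torus of $f^2$, which is a trivial bundle. Gluing in $D^2\times X$ gives a smooth bundle $E\to\RP^2$ with monodromy $f$.

The two eigenspaces of $f^*$ in $H^2(X;\R)$ are orthogonal. Choosing a maximal positive subspace in each, we obtain
\[
H^+\cong\gamma^{\oplus k}\oplus\underline{\R}^{\,b^+(X)-k},
\]
where $\gamma$ is the tautological line bundle. Since $k\equiv2\pmod4$,
\[
w_2(H^+)=\binom k2w_1(\gamma)^2\ne0.
\]
But Lemma \ref{lem:index} and Theorem \ref{thm:BK} give $w_2(H^+)=0$, a contradiction.
\end{proof}

\section{Complete intersections with a Brieskorn--Pham singularity}\label{sec:surf}

Here we construct the degeneration and check the hypotheses of Theorem \ref{thm:square}. Fix $b$ and $c$ as in Theorem \ref{thm:main}, and set
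\begin{align*}
Y&=\{x_0^{b-1}x_4+x_1^b+x_2^b+x_3^b+x_4^b=0\}\subset\CP^4,\\
F&=\lambda_1x_0^{c-2}x_1^2+\lambda_2x_0^{c-3}x_2^3+\lambda_3x_0^{c-7}x_3^7+\sum_{j=1}^4\mu_jx_j^c,
\end{align*}
with general nonzero coefficients $\lambda_j,\mu_j$. For a small disc $\Delta\subset\C$ about $0$, let
\[
\mathcal X=\{(x,t)\in Y\times\Delta\mid F(x)=tx_0^c\},
\]
and let $X_t$ be the fiber over $t$.

\begin{prop}\label{prop:family}
The space $\mathcal X$ is smooth, and the only critical point of $\mathcal X\to\Delta$ is the point $p=[1:0:0:0:0]$ of $X_0$. In suitable holomorphic coordinates on $Y$ centered at $p$, the fiber $X_t$ is given by $z_1^2+z_2^3+z_3^7=t$.
\end{prop}

\begin{proof}
The hypersurface $Y$ is smooth: the vanishing of all partial derivatives forces $x_1=x_2=x_3=0$ and $x_0^{b-2}x_4=x_0^{b-1}+bx_4^{b-1}=0$, which has no solution in $\CP^4$. The only common zero of the seven monomials in $F$ is $p$. By Bertini's theorem, $F|_Y$ vanishes transversally away from $p$.

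Set $x_0=1$. Then $x_1,x_2,x_3$ are local coordinates on $Y$ at $p$, and $x_4$ vanishes there to order $b$. So $x_4^c$ vanishes to order $bc\ge10$. Every monomial in $x_1,x_2,x_3$ of degree at least $10$ is the product of a nonconstant monomial and one of $x_1^2,x_2^3,x_3^7$. The same is true of $x_1^c,x_2^c,x_3^c$, because $c\ge8$. Hence near $p$
\[
F|_Y=u_1x_1^2+u_2x_2^3+u_3x_3^7
\]
for holomorphic functions $u_j$ with $u_j(p)=\lambda_j\ne0$. Take $z_1=u_1^{1/2}x_1$, $z_2=u_2^{1/3}x_2$ and $z_3=u_3^{1/7}x_3$.

In this local model $\mathcal X$ is the graph of a function whose only critical point is $p$. At all other points of $X_0$, the space $\mathcal X$ is smooth and submerses onto $\Delta$. By compactness of $X_0$, the proposition holds once $\Delta$ is small enough.
\end{proof}

\begin{prop}\label{prop:inv}
A smooth complete intersection $X\subset\CP^4$ of bidegree $(b,c)$ is simply connected and of general type. It satisfies
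\[
8\mid c_1(X),\qquad 32\mid\sigma(X),\qquad b^+(X)\equiv7\pmod8,
\]
and its canonical spin$^c$ structure has odd Seiberg--Witten invariant.
\end{prop}

\begin{proof}
The Lefschetz hyperplane theorem gives $\pi_1(X)=1$. Let $H$ be the hyperplane class, so that $H^2=bc$. The normal bundle of $X$ is $\mathcal O(b)\oplus\mathcal O(c)$, whence
\[
c_1(X)=(5-b-c)H,\qquad 3\sigma(X)=p_1(X)=bc\,(5-b^2-c^2).
\]
Thus the canonical bundle is ample and $8\mid c_1(X)$. Also $8\mid c$ and $4\mid 5-b^2-c^2$, so $32\mid\sigma(X)$. The identity $c_1^2=2\chi+3\sigma$ can be written as $4(b^++1)=c_1^2-\sigma$, and its right side is divisible by $32$. So $b^+(X)\equiv7\pmod 8$, and (b) gives the last claim.
\end{proof}

\begin{thm}\label{thm:exotic}
Let $\varepsilon\in\Delta$ be nonzero and let $\psi$ be the monodromy of $X_\varepsilon$ around the circle $|t|=|\varepsilon|$. Then $\psi^{42}$ is exotic.
\end{thm}

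\begin{proof}
We may assume that $\varepsilon$ is small compared with a Milnor ball at $p$. This ball splits $X_\varepsilon$ as $M\cup N$, with $M$ the Milnor fiber of Proposition \ref{prop:milnor}. Outside the ball the family is a product over the disc $|t|\le|\varepsilon|$, by Proposition \ref{prop:family} and Ehresmann's theorem. So, up to isotopy, $\psi$ is the identity on $N$ and the Milnor monodromy on $M$. Since $\partial M$ is a homology sphere, there is an orthogonal splitting
\[
H_2(X_\varepsilon;\Z)=H_2(M;\Z)\oplus H_2(N;\Z),\qquad\psi_*=T\oplus1.
\]
Put $f=\psi^{21}$. By \eqref{eq:T}, $f_*=(-1)\oplus1$. This is an involution whose $(-1)$-eigenspace has $k=b^+(M)=2$. The class $H$ is pulled back from $\CP^4$ to all of $\mathcal X$, so $f$ fixes $H$ and hence $c_1(X_\varepsilon)$. By Proposition \ref{prop:inv}, Theorem \ref{thm:square} applies to $f$ and the canonical spin$^c$ structure. Therefore $f^2=\psi^{42}$ is exotic.
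\end{proof}

\section{Topological and smooth fillings}\label{sec:fill}

The filling theorem follows at once.

\begin{proof}[Proof of Theorem \ref{thm:fill}]
Take the family $\mathcal X\to\Delta$ of Proposition \ref{prop:family}, which has the first two properties. After the base change $t=s^{42}$, the monodromy over the punctured disc is $\psi^{42}$. In either category, a bundle over the punctured disc extends over the disc exactly when it is trivial, that is, when its monodromy is isotopic to the identity. Now apply Theorem \ref{thm:exotic}.
\end{proof}

\section{Symplectic monodromy and the symplectic Torelli group}\label{sec:symp}

It remains to represent $\psi$ by a symplectomorphism. Consider any smooth family of compact complex submanifolds of $\CP^4$. The pullback of $\FS$ to the total space is closed, and it is nondegenerate on each fiber. Its orthogonal complements to the fibers therefore define a connection whose parallel transport preserves $\FS$ \cite[Chapter 6]{MS}.

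\begin{proof}[Proof of Theorem \ref{thm:main}]
Parallel transport around $|t|=|\varepsilon|$ represents $\psi$ by a symplectomorphism of $(X_\varepsilon,\FS)$. By Theorem \ref{thm:exotic}, the symplectomorphism $\varphi=\psi^{42}$ is exotic. It acts trivially on cohomology and is smoothly nontrivial, so it lies in $I(X_\varepsilon,\FS)-K(X_\varepsilon,\FS)$. By (c), the subgroup generated by squared Dehn--Seidel twists is contained in $K(X_\varepsilon,\FS)$, so it does not contain $\varphi$.

The pairs of equations defining smooth complete intersections of bidegree $(b,c)$ form a Zariski open subset of a complex vector space, which is path connected. Parallel transport thus identifies $(X_\varepsilon,\FS)$ with $(X,\FS)$ for every such $X$. By Proposition \ref{prop:inv}, $X$ is simply connected and of general type. Finally, $|\sigma(X)|=bc\,(b^2+c^2-5)/3$ is unbounded as $(b,c)$ varies, so infinitely many homeomorphism types occur.
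\end{proof}

\end{document}
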